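\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OG}{\mathcal{O}_{\mathcal{G}}}
\newcommand{\KG}{\mathcal{K}_{\mathcal{G}}}
\newcommand{\ccinfty}{C_c^\infty}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[The Green-Julg theorem for ample groupoids]{A direct proof of the Green-Julg theorem in periodic cyclic homology for ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Green-Julg theorem of Pagliuca and Voigt in equivariant periodic cyclic homology for proper ample groupoids. The argument starts from the definition of the theory and rests on one explicit homotopy on the tensor algebra. It applies to all coefficient algebras, with or without units.
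\end{abstract}

\maketitle

\section{Introduction}

The Green-Julg theorem expresses the equivariant $K$-theory of a compact group action as the $K$-theory of the crossed product. It was extended to proper groupoids by Tu \cite{Tu}, and it has counterparts in cyclic homology, see \cite{Brylinski}, \cite{Voigt}. Pagliuca and Voigt \cite{PV} introduced equivariant periodic cyclic homology for ample groupoids. Their paper culminates in a Green-Julg theorem for this theory: if $\G$ is proper with paracompact orbit space $Y$, then
$$
HP^\G_*(\ccinfty(\G^{(0)}), A) \cong HP^Y_*(\ccinfty(Y), A \rtimes \G)
$$
for every $\G$-algebra $A$.

Our purpose is to prove this theorem directly. The argument in \cite{PV} relies on the theory of quasifree algebras, the comparison of the $X$-complex with the Hodge tower, and general theorems on homotopy invariance and stability. It then localises each level of the Hodge tower at the orbits, invokes the theorem for finite groups, and reassembles the results. We take only the definitions from \cite{PV}, and we need neither the Hodge tower, nor localisation, nor the case of finite groups.

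The idea is as follows. The $X$-complex of a tensor algebra consists of words. If one modifies a word in each gap between its letters, in a way which multiplication cannot detect, then the resulting chain map is homotopic to the identity. The homotopy is given by a formula, and it costs only one step in the adic filtration. We apply this twice. Inserting a cut-off function into the gaps removes the stabilisation from the definition of $HP^\G_*$. Inserting a separability idempotent compares the words over $A \rtimes \G$ with the equivariant words over $A$. The idempotent depends on the chain at hand, but the cost in filtration does not, and this lets us pass to the completion.

Several ingredients have a history. The description by words is due to Cuntz and Quillen \cite{CQ2}, and our homotopy is a variant of their Cartan formula. Cuntz \cite{Cuntz} used this description to prove Morita invariance for nonunital algebras, a method recently applied to smooth crossed products by Gastaldi \cite{Gastaldi}. Computing cyclic homology relative to a separable subalgebra goes back to Kadison \cite{Kadison}, and relative complexes are a familiar route to the group case, compare \cite{Voigt}. For related descriptions of the cyclic complexes of groupoid algebras see \cite{Crainic}, \cite{ACM}. The cut-off construction, the twisted trace and the formula for the comparison map $\gamma$ used below all appear in \cite{PV}. What we add is the homotopy formula for gaps with its uniform estimate, and the observation that it suffices for the entire proof.

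The paper has three further sections. Section \ref{section:preliminaries} contains the definitions and the consequences of properness that we need. In section \ref{section:words} we establish the homotopy formula and use it to remove the stabilisation. The theorem is proved in section \ref{section:greenjulg}.

All algebras are complex and associative, and none is assumed to be unital or nondegenerate. Groupoids and locally compact spaces are Hausdorff, and $\ccinfty$ stands for locally constant functions with compact support.

\section{Preliminaries} \label{section:preliminaries}

The first two subsections recall the definitions of \cite[Sections 3 and 4]{PV}.

\subsection{Modules and crossed products}

Let $\G$ be an ample groupoid with source and range maps $s, r$, and put $\G^x = r^{-1}(x)$. We write $\D$ for $\ccinfty(\G)$ with the convolution product, and $k$ for the subalgebra $\ccinfty(\G^{(0)})$. The letter $U$ always denotes a compact open bisection, which we identify with its characteristic function. These functions span $\D$, and $U^{-1}U = s(U)$, $UU^{-1} = r(U)$.

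A $\G$-module is a left $\D$-module $M$ with $\D M = M$. Tensor products of $\G$-modules are taken over $k$, with the action $U(x \otimes y) = Ux \otimes Uy$. The tensor unit is $k$ with $U \cdot f = UfU^{-1}$. A $\G$-algebra is a $\G$-module $A$ with an associative equivariant product $A \otimes A \rightarrow A$, and we put $A^+ = A \oplus k$. The coinvariants of $M$ are
$$
M_\G = k \otimes_\D M = M/\operatorname{span}\{Ux - s(U)x\},
$$
where $k$ is a right module via $f \cdot U = U^{-1}fU$.

The $\G$-module $\D$ has the equivariant $k$-valued pairing
$$
\langle f, g \rangle(x) = \sum_{\alpha \in \G^x} f(\alpha) g(\alpha).
$$
It makes $\KG = \D \otimes \D$ a $\G$-algebra with product $(f \otimes g)(f' \otimes g') = \langle g, f' \rangle f \otimes g'$.

For a $\G$-module $M$ we write $M \rtimes \G$ for $M \otimes \D$, viewed as a $\D$-bimodule with the diagonal left action and right convolution. If $A$ is a $\G$-algebra then $A \rtimes \G$ is an algebra with
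$$
(a \rtimes U)(a' \rtimes U') = a(Ua') \rtimes UU'.
$$
This product is a $\D$-balanced bimodule map.

\subsection{Equivariant periodic cyclic homology}

Let $\G_{ad} \subseteq \G$ be the closed subset of loops. Conjugation makes $\OG = \ccinfty(\G_{ad})$, with the pointwise product, a $\G$-algebra. It is spanned by the restrictions of the functions $U$. The essential modules over $A(\G) = \OG \rtimes \G$ are called anti-Yetter-Drinfeld modules. They are the $\G$-modules with an essential equivariant action of $\OG$.

For every $\G$-module $M$, the $A(\G)$-module $\OG \otimes M$ has the canonical automorphism $T(U \otimes x) = U \otimes U^{-1}x$. \emph{In formulas we suppress the factor $U$ and write $\bar{x} = U^{-1}x$.} A bar on a tensor factor amounts to applying $T$ to that factor together with $\OG$. Hence formulas made of bars and equivariant maps define $A(\G)$-linear maps. Bars commute with equivariant maps, and they act trivially on $k$ because source and range agree on loops.

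For a $\G$-algebra $R$ let $\Omega^1 R = R^+ \otimes R$ be the bimodule of forms $x\,dy$. The equivariant $X$-complex $X_\G(R)$ has even part $\OG \otimes R$. Its odd part is the quotient of $\OG \otimes \Omega^1 R$ by all $\omega x - \bar{x} \omega$, and its differential $\partial$ is given by
$$
x \mapsto dx, \qquad x\,dy \mapsto xy - \bar{y}x.
$$
It is a paracomplex, which means that $\partial^2 = 1 - T$. Homotopies of paracomplexes are defined by the usual formula.

Given a $\G$-algebra $B$, let $R = \bigoplus_{n \geq 1} B^{\otimes n}$ be its tensor algebra. The kernel $J$ of the multiplication map $R \rightarrow B$ is the ideal generated by the elements $\omega(b,b') = bb' - b \otimes b'$. The periodic tensor algebra is the projective system $\T B = (R/J^m)_m$, and $X_\G(\T B) = (X_\G(R/J^m))_m$. In \cite{PV} the algebra $\T B$ is written in terms of even forms with the Fedosov product. The translation is the standard isomorphism
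$$
b_0\, db_1 \cdots db_{2j} \mapsto b_0\, \omega(b_1,b_2) \cdots \omega(b_{2j-1}, b_{2j}), \qquad b_0 \in B^+,
$$
which matches forms of degree at least $2m$ with $J^m$, see \cite[Section 1]{CQ1}. Finally,
$$
HP^\G_*(A,B) = H_*\Hom_{A(\G)}\bigl(X_\G(\T(A \otimes \KG)), X_\G(\T(B \otimes \KG))\bigr),
$$
where morphisms of projective systems are $\Hom((M_l),(M'_m)) = \varprojlim_m \varinjlim_l \Hom(M_l, M'_m)$. Either argument of this $\Hom$-complex may be replaced by a homotopy equivalent one.

A totally disconnected locally compact space $Y$ is an ample groupoid consisting of units. In this case $T = \id$, and $k$, $\D$, $\OG$, $\KG$ and $A(\G)$ all equal $\ccinfty(Y)$. We denote the resulting theory by $HP^Y_*$. It is called $HP_*^{\ccinfty(Y)}$ in \cite{PV}.

\subsection{Proper groupoids} \label{section:proper}

Assume that $\G$ is proper, that is, $(s,r): \G \rightarrow \G^{(0)} \times \G^{(0)}$ is a proper map. The quotient map $q: \G^{(0)} \rightarrow Y = \G \backslash \G^{(0)}$ is open and the orbit relation is closed. So $Y$ is Hausdorff and has a basis of compact open sets.

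Assume also that $Y$ is paracompact. Then it is a disjoint union of open $\sigma$-compact subsets \cite[I.9.10]{Bourbaki}, and therefore of compact open subsets $Y_\lambda$. This decomposes $\G$ into open subgroupoids $\G_\lambda$, and every $\G$-module $M$ into a direct sum of $\G_\lambda$-modules $M_\lambda$.

Fix compact open sets $W_\lambda \subseteq \G^{(0)}$ with $q(W_\lambda) = Y_\lambda$, and let $W$ be their union. The map $r: s^{-1}(W) \rightarrow \G^{(0)}$ is a proper surjective local homeomorphism. Hence the cardinality $\nu(x)$ of its fibre over $x$ is finite, positive and locally constant. It is also constant on orbits. Define
$$
\xi(\alpha) = \nu(s(\alpha))^{-1/2} \chi_W(s(\alpha)), \qquad \alpha \in \G.
$$
For $f \in k$ the function $f\xi = (f \circ r)\xi$ has compact support. Since $\xi$ depends only on the source, the map $k \rightarrow \D$, $f \mapsto f\xi$, is equivariant, and $\langle f\xi, g\xi \rangle = fg$. We record this as
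\begin{equation} \label{xi}
\bar{\xi} = \xi, \qquad \langle \xi, \xi \rangle = 1.
\end{equation}

\begin{lemma} \label{coinvariants}
For every anti-Yetter-Drinfeld module $M$ there is a natural isomorphism $\Hom_{A(\G)}(\OG, M) \cong \prod_\lambda (M_\lambda)_{\G_\lambda}$.
\end{lemma}

\begin{proof}
As $\OG$ is the direct sum of the modules $\mathcal{O}_{\G_\lambda}$, we may assume that $Y$ and $W$ are compact. The map $r: \G_{ad} \rightarrow \G^{(0)}$ is proper, so it induces an equivariant map $k \rightarrow \OG$. Restriction along this map identifies $\Hom_{A(\G)}(\OG, M)$ with $\Hom_\D(k, M)$. The inverse sends $\phi$ to the map $g \otimes f \mapsto g\phi(f)$ on $\OG \otimes k = \OG$.

Define $p \in \D$ by $p(\alpha) = \xi(\alpha)\xi(\alpha^{-1})$. Then $p \in k\xi$, and $f * p = \langle f, \xi \rangle \xi$ for all $f \in \D$. Hence $p$ is idempotent and $\D p = k\xi \cong k$ as left modules. Applying inversion in $\G$, which fixes $p$, we get $p\D \cong k$ as right modules. Therefore
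$$
\Hom_\D(k, M) \cong pM \cong p\D \otimes_\D M \cong M_\G. \qedhere
$$
\end{proof}

Local finiteness properties like the following one are studied in \cite{SvW}.

\begin{lemma} \label{semisimple}
Every finite subset of $\D$ lies in a subalgebra which is a finite product of matrix algebras.
\end{lemma}

\begin{proof}
It suffices to treat the $*$-algebra $S$ generated by bisections $U_1, \dots, U_l$. Let $X \subseteq \G^{(0)}$ be the union of their sources and ranges. By properness the open subgroupoid $\mathcal{H} = s^{-1}(X) \cap r^{-1}(X)$ is compact. It is thus covered by finitely many bisections, so its source fibres $\mathcal{H}_x$ have bounded cardinality.

The left regular $*$-representations of $S$ on the spaces $\ell^2(\mathcal{H}_x)$ are jointly faithful. In each of them the $U_i$ act by matrices of bounded size with entries $0$ and $1$. So only finitely many of these representations are inequivalent. It follows that $S$ is a finite-dimensional $C^*$-algebra.
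\end{proof}

\section{Words and gaps} \label{section:words}

In the first two subsections $\G$ is any ample groupoid and $B$ is a $\G$-algebra.

\subsection{The complex of words}

Put $C_n(B) = \OG \otimes B^{\otimes n}$ and $C(B) = \bigoplus_{n \geq 1} C_n(B)$. On $C_n(B)$ define
$$
t(b_1 \otimes \cdots \otimes b_n) = \bar{b}_n \otimes b_1 \otimes \cdots \otimes b_{n-1}, \qquad N = 1 + t + \cdots + t^{n-1}.
$$
Then $t^n = T$. We regard $C(B)$ as a paracomplex by placing one copy in each parity. The differential $\partial$ is $N$ on the even copy and $1 - t$ on the odd copy.

A word of length $n$ has $n$ \emph{gaps}, where gap $i$ follows the $i$-th letter. Gap $n$ lies between the last letter and the first, and the other gaps are called \emph{inner}. For a set $L$ of inner gaps let $\mu_L: C_n(B) \rightarrow C_{n - |L|}(B)$ multiply the letters across the gaps in $L$. We label the gaps of $\mu_L(w)$ by the gaps of $w$ outside $L$.

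Call a set $I$ of inner gaps \emph{sparse} if no two of its elements are consecutive, and put
$$
\delta_I = \sum_{L \subseteq I} (-1)^{|L|} \mu_L.
$$
Let $F^m \subseteq C(B)$ be the sum of the images of the $\delta_I$ for all sparse sets with $|I| \geq m$. Thus $F^m = C(B)$ for $m \leq 0$. Up to sign, $\delta_I(w)$ is a product in $R$ of letters and $|I|$ factors $\omega(b,b')$. Hence $F^m$ is the image of $\OG \otimes J^m$ for $m \geq 1$.

\begin{lemma} \label{words}
The operators $t$ and $N$ map $F^m$ into $F^{m-1}$, and $X_\G(\T B)$ is naturally isomorphic to $(C(B)/F^m)_m$ with the differential $\partial$.
\end{lemma}

\begin{proof}
The map $R^+ \otimes B \otimes R^+ \rightarrow \Omega^1 R$, $x \otimes b \otimes y \mapsto x\,db\,y$, is an isomorphism, with inverse given by the Leibniz rule. Hence $x\,db\,y \mapsto \bar{y}x \otimes b$ identifies the odd part of $X_\G(R)$ with $\OG \otimes R^+ \otimes B = C(B)$. The two differentials become $N$ and $1 - t$.

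The even part of $X_\G(R/J^m)$ is $C(B)/F^m$. The odd part is $C(B)/E^m$, where $E^m$ is the image of the forms in $J^m dR + R^+ d(J^m)$. With $J^0 = R^+$ we have
$$
J^m\, dB \subseteq J^m dR + R^+ d(J^m) \subseteq \sum_{i + j = m - 1} J^i\, dB\, J^j.
$$
Since $J^{m+1} \subseteq J^m R = J^m B$, this gives $F^{m+1} \subseteq E^m \subseteq F^{m-1}$. So the two filtrations define isomorphic projective systems. The first assertion follows from $N(F^m) \subseteq E^m$ and $(1-t)(E^m) \subseteq F^m$.
\end{proof}

\begin{lemma} \label{unit}
The paracomplex $X_\G(\T k)$ is homotopy equivalent to $\OG$, placed in even degree.
\end{lemma}

\begin{proof}
Recording the length of a word by a power of $z$, we have $C(k) = \OG \otimes_{\mathbb{C}} z\mathbb{C}[z]$, with $t = 1$ and $N = z \frac{d}{dz}$. For $m \geq 1$ the submodule $F^m$ corresponds to the ideal generated by $z^m(z-1)^m$. Thus
$$
C(k)/F^m = \OG \otimes_{\mathbb{C}} \bigl( z\mathbb{C}[z]/(z^m) \oplus \mathbb{C}[z]/(z-1)^m \bigr).
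$$
On the first summand $N$ is invertible. On the second it kills the constants and maps $(z-1)\mathbb{C}[z]/(z-1)^{m+1}$ isomorphically onto $\mathbb{C}[z]/(z-1)^m$. So the projective system is the direct sum of $\OG$ and a contractible complex.
\end{proof}

\subsection{The homotopy formula}

\begin{dfn}
A system of gap operators for $B$ consists of commuting $A(\G)$-linear endomorphisms $\theta_1, \dots, \theta_n$ of $C_n(B)$, for every $n \geq 1$, such that
\begin{enumerate}
\item[(a)] $t\theta_i = \theta_{i+1} t$, with indices modulo $n$,
\item[(b)] $\mu_L \theta_i = \mu_L$ for $i \in L$, and $\mu_L \theta_i = \theta_i \mu_L$ for $i \notin L$.
\end{enumerate}
\end{dfn}

In the last identity the gaps of the shorter word are labelled as agreed above. The operator $P = \theta_1 \cdots \theta_n$ commutes with $t$ and with all $\mu_L$. It is therefore a chain map which preserves each $F^m$.

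\begin{prop} \label{homotopy}
For every system of gap operators there is an odd $A(\G)$-linear map $h$ on the paracomplex $C(B)$ such that
$$
1 - P = \partial h + h \partial, \qquad h(F^m) \subseteq F^{m-1} \quad \text{for all } m.
$$
The image of $h$ is contained in the sum of the images of the operators $1 - \theta_i$.
\end{prop}

\begin{proof}
On $C_n(B)$ consider the following polynomials in the $\theta_j$:
$$
Q_i = (1 - \theta_i) \int_0^1 \prod_{j \neq i} (1 - \tau + \tau\theta_j)\, d\tau.
$$
Differentiating $\prod_j (1 - \tau + \tau\theta_j)$ shows that $\sum_i Q_i = 1 - P$. By (a) we have $tQ_i = Q_{i+1}t$. By (b) we have $\mu_L Q_i = 0$ for $i \in L$ and $\mu_L Q_i = Q_i \mu_L$ for $i \notin L$. Define $h$ on the even and the odd copy of $C_n(B)$ by
$$
h_0 = \sum_{1 \leq i \leq j \leq n} t^{n-j} Q_i, \qquad h_1 = Q_1 t = t Q_n,
$$
respectively. The assertion about the image follows from (a). Moreover
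\begin{align*}
(1 - t)h_0 &= \sum_{i=1}^n (1 - t^{n-i+1}) Q_i = (1 - P) - Q_1 \sum_{i=1}^n t^{n-i+1} = (1 - P) - h_1 N, \\
h_0 t &= \sum_{j=1}^n t^{n-j} Q_1 t + \sum_{1 \leq i \leq j \leq n-1} t^{n-j} Q_i = N h_1 + h_0 - (1 - P).
\end{align*}
These two identities say that $1 - P = \partial h + h\partial$.

It remains to estimate the filtration. Since $Q_n$ commutes with all $\mu_L$ it preserves $F^m$, and so $h_1(F^m) \subseteq F^{m-1}$ by Lemma \ref{words}.

In the formula for $h_0$, the operator $t^{n-j}$ is the rotation which brings gap $j$ to the last position. For $j \notin L$, applying $\mu_L$ and then this rotation is the same as rotating first and then applying $\mu_{L + n - j}$, where the translate is taken modulo $n$. Hence on $C_n(B)$ we have
$$
h_0 \mu_L = \sum_{i \leq j,\ j \notin L} \mu_{L + n - j}\, t^{n-j} Q_i.
$$
Here the terms with $i \in L$ could be included, since they vanish. Taking the alternating sum over the subsets $L$ of a sparse set $I$ yields
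$$
h_0 \delta_I = \sum_{i \leq j} \delta_{(I \setminus \{j\}) + n - j}\, t^{n-j} Q_i.
$$
As $n \notin I$, no two elements of $I$ are consecutive modulo $n$. So each set $(I \setminus \{j\}) + n - j$ is a sparse set of inner gaps, with at least $|I| - 1$ elements. This proves $h_0(F^m) \subseteq F^{m-1}$.
\end{proof}

\subsection{Stability}

From now on $\G$ is proper with paracompact orbit space, and we use the notation of section \ref{section:proper}. By \eqref{xi} the formula $\iota(b) = b \otimes \xi \otimes \xi$ defines an equivariant homomorphism $\iota: B \rightarrow B \otimes \KG$.

\begin{prop} \label{stability}
For every $\G$-algebra $B$ the map $X_\G(\T B) \rightarrow X_\G(\T(B \otimes \KG))$ induced by $\iota$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Write the letters of a word over $B \otimes \KG$ as $b_i \otimes f_i \otimes g_i$. For $i < n$ let $\theta_i$ replace both $g_i$ and $f_{i+1}$ by $\xi$ and multiply the word by $\langle g_i, f_{i+1} \rangle$. Let $\theta_n$ replace $g_n$ and $f_1$ by $\xi$ and multiply by $\langle \bar{g}_n, f_1 \rangle$. These operators commute because they involve disjoint tensor factors. Condition (a) follows from $\bar{\xi} = \xi$ and $\langle \bar{g}, \bar{f} \rangle = \langle g, f \rangle$, and condition (b) follows from $\langle \xi, \xi \rangle = 1$.

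We have $P = \iota \circ \tr$, where $\tr: C(B \otimes \KG) \rightarrow C(B)$ sends the above word to
$$
\langle g_1, f_2 \rangle \cdots \langle g_{n-1}, f_n \rangle \langle \bar{g}_n, f_1 \rangle\, b_1 \otimes \cdots \otimes b_n.
$$
Clearly $\tr \circ\, \iota = \id$. Since $\iota$ is injective and both $\iota$ and $P$ commute with $t$ and the $\mu_L$, so does $\tr$. Thus $\tr$ is a chain map which preserves the filtration. By Lemma \ref{words} and Proposition \ref{homotopy} it induces a homotopy inverse of $\iota$.
\end{proof}

We give $C(A)_\G$ the image filtration, again denoted by $F^m$, and we write $\widehat{E} = \varprojlim_m E/F^m$ for the completion of a filtered space $E$.

\begin{corol} \label{model}
For every $\G$-algebra $A$ there is a natural isomorphism
$$
HP^\G_*(k, A) \cong \prod_\lambda H_*\Bigl(\widehat{C(A_\lambda)_{\G_\lambda}}\Bigr).
$$
\end{corol}

\begin{proof}
Apply Proposition \ref{stability} in both variables, then Lemma \ref{unit} in the first and Lemma \ref{words} in the second. This identifies $HP^\G_*(k,A)$ with the homology of $\varprojlim_m \Hom_{A(\G)}(\OG, C(A)/F^m)$. Now use Lemma \ref{coinvariants}, the right exactness of coinvariants, and the fact that products commute with limits and with homology.
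\end{proof}

\section{The Green-Julg theorem} \label{section:greenjulg}

We now prove \cite[Theorem 6.1]{PV}. Functions on $Y$ pull back to central multipliers of $\D$, and this makes $A \rtimes \G$ an algebra over $\ccinfty(Y)$.

\begin{thm} \label{greenjulg}
Let $\G$ be a proper ample groupoid whose orbit space $Y = \G \backslash \G^{(0)}$ is paracompact. For every $\G$-algebra $A$ there is an isomorphism
$$
HP^\G_*(\ccinfty(\G^{(0)}), A) \cong HP^Y_*(\ccinfty(Y), A \rtimes \G),
$$
natural in $A$.
\end{thm}

Corollary \ref{model} applies to $\G$, and also to the groupoid $Y$ with the same partition $(Y_\lambda)$. Since $(A \rtimes \G)_\lambda = A_\lambda \rtimes \G_\lambda$, we can treat each $\lambda$ separately. So we assume that $Y$ is compact.

Put $B = A \rtimes \G$ and let $C^Y(B)$ be its complex of words for the groupoid $Y$. Here tensor products are taken over $\ccinfty(Y)$, the operator $t$ is the cyclic permutation, and $\partial^2 = 0$. We need a natural quasi-isomorphism from the completion of $C^Y(B)$ to the completion of $C(A)_\G$.

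Let $V \subseteq C^Y(B)$ be spanned by the relations which move an element $f \in \D$ across a gap. These are
\begin{equation} \label{relations}
\begin{gathered}
\cdots \otimes b_i f \otimes b_{i+1} \otimes \cdots \;-\; \cdots \otimes b_i \otimes f b_{i+1} \otimes \cdots, \\
b_1 \otimes \cdots \otimes b_n f \;-\; f b_1 \otimes \cdots \otimes b_n,
\end{gathered}
\end{equation}
for an inner gap $i$ and for gap $n$, respectively.

\begin{lemma} \label{gamma}
The formula
$$
\gamma\bigl((a_1 \rtimes U_1) \otimes \cdots \otimes (a_n \rtimes U_n)\bigr) = U_1 \cdots U_n \otimes a_1 \otimes U_1 a_2 \otimes \cdots \otimes U_1 \cdots U_{n-1} a_n
$$
defines a natural surjective chain map $\gamma: C^Y(B) \rightarrow C(A)_\G$ with kernel $V$. It maps $F^m$ onto $F^m$.
\end{lemma}

\begin{proof}
For $\G$-modules $M, M'$ there is a bimodule isomorphism
\begin{align*}
(M \rtimes \G) \otimes_\D (M' \rtimes \G) &\cong (M \otimes M') \rtimes \G, \\
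(x \rtimes U) \otimes (x' \rtimes U') &\mapsto (x \otimes Ux') \rtimes UU'.
\end{align*}
Hence the part of $C^Y(B)/V$ of length $n$ is $E/[\D, E]$, where $E = A^{\otimes n} \rtimes \G$.

The kernel of the restriction map $\D \rightarrow \OG$ is $[k, \D]$. Indeed, such commutators vanish on loops. Conversely, the kernel is spanned by the bisections $U$ with $r(U) \cap s(U) = \emptyset$, and these satisfy $U = [r(U), U]$. It follows that $E/[k,E] = \OG \otimes A^{\otimes n} = C_n(A)$, and that $y \mapsto UyU^{-1}$ induces the diagonal action of $U$ on this quotient. Modulo $[k,E]$ we have
$$
[U, yU^{-1}] \equiv UyU^{-1} - s(U)y, \qquad [U, y] \equiv U(yU)U^{-1} - s(U)(yU).
$$
Therefore $E/[\D,E] = C_n(A)_\G$, and the resulting quotient map is $\gamma$.

The formula for $\gamma$ shows that it commutes with the $\mu_L$. Being surjective in each length, it maps $F^m$ onto $F^m$. Finally, for the word $w$ in the statement, $t\gamma(w)$ is represented by
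$$
y = U_1 \cdots U_n \otimes U_n^{-1} a_n \otimes a_1 \otimes U_1 a_2 \otimes \cdots \otimes U_1 \cdots U_{n-2} a_{n-1}.
$$
We have $s(U_n)y = y$, and $U_n y$ represents $\gamma(tw)$. So $t\gamma = \gamma t$, and $\gamma$ is a chain map.
\end{proof}

Put $V^m = V \cap F^m$.

\begin{lemma} \label{contraction}
For every $x \in V$ there is an odd linear map $h: V \rightarrow V$ such that $x = \partial h x + h \partial x$ and $h(V^m) \subseteq V^{m-1}$ for all $m$.
\end{lemma}

\begin{proof}
Write $x$ as a finite sum of relations \eqref{relations}. By Lemma \ref{semisimple}, the elements $f$ which occur lie in a finite product of matrix algebras $S \subseteq \D$. The algebra $\widetilde{S}$ obtained by adjoining a unit is again such a product, and $B$ is a unital $\widetilde{S}$-bimodule. Let $\sum u \otimes v \in \widetilde{S} \otimes_{\mathbb{C}} \widetilde{S}$ be the sum of the elements $\sum_l e_{l1} \otimes e_{1l}$ over all matrix blocks. Then
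$$
\sum uv = 1, \qquad \sum fu \otimes v = \sum u \otimes vf \quad \text{for } f \in S.
$$

Let $\theta_i$ insert this element into gap $i$. That is,
\begin{align*}
\theta_i(b_1 \otimes \cdots \otimes b_n) &= \sum b_1 \otimes \cdots \otimes b_i u \otimes v b_{i+1} \otimes \cdots \otimes b_n \quad (i < n), \\
\theta_n(b_1 \otimes \cdots \otimes b_n) &= \sum v b_1 \otimes \cdots \otimes b_n u.
\end{align*}
These operators commute and satisfy (a). The identity $\sum uv = 1$ gives (b), and it also shows that $1 - \theta_i$ takes values in $V$. By the second identity, $\theta_i$ kills the relations at gap $i$ with $f \in S$. Hence $Px = 0$, and the map $h$ of Proposition \ref{homotopy} has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{greenjulg}]
By Lemma \ref{gamma} the sequences
$$
0 \rightarrow V/V^m \rightarrow C^Y(B)/F^m \rightarrow C(A)_\G/F^m \rightarrow 0
$$
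are exact. The transition maps are surjective, so the limit is an exact sequence of complexes
$$
0 \rightarrow \widehat{V} \rightarrow \widehat{C^Y(B)} \rightarrow \widehat{C(A)_\G} \rightarrow 0.
$$
It remains to show that $\widehat{V}$ is acyclic.

Let $\widehat{V}^m$ be the kernel of $\widehat{V} \rightarrow V/V^m$, and let $x \in \widehat{V}^m$ be a cycle. Choose $x' \in V^m$ with $x - x' \in \widehat{V}^{m+3}$. Since $\partial$ lowers the filtration by at most one, $\partial x' = \partial(x' - x)$ lies in $V^{m+2}$. Apply Lemma \ref{contraction} to $x'$ and put $y_m = hx' \in V^{m-1}$. Then
$$
x - \partial y_m = (x - x') + h \partial x' \in \widehat{V}^{m+1},
$$
and this is again a cycle. Starting from any cycle $x \in \widehat{V} = \widehat{V}^0$ and iterating, we obtain elements $y_m \in V^{m-1}$ for all $m \geq 0$. Their sum converges in $\widehat{V}$, and its boundary is $x$.
\end{proof}

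We close by explaining why the comparison was made only after completion. Let $\G$ be the pair groupoid on two points, and let $A$ be the $\G$-module $k$ with the zero product. For a vector space $E$ with the zero product, the odd homology of $X(E)$ is $\Lambda^2 E$. Hence $X(A \rtimes \G)$ has odd homology of dimension six, while $\Hom_{A(\G)}(\OG, X_\G(A))$ has none. So the comparison of individual levels of the Hodge towers in \cite[Theorem 6.6]{PV} needs some hypothesis on $A$. As the above proof shows, Theorem \ref{greenjulg} needs none.

\end{document}
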